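\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\overline{g}}
\newcommand{\Scal}{{\rm Scal}}

\begin{document}

\title[A short proof of the PMT with conical singularities]{A short proof of the positive mass theorem for asymptotically flat spin manifolds with isolated conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dai, Sun and Wang proved a positive mass theorem for asymptotically flat (AF) spin manifolds with isolated conical singularities. We give a short, self-contained proof of the inequality and of its rigidity statement. The only analysis needed at the singular points is a cut-off estimate which, together with the refined Kato inequality, rules out square integrable harmonic spinors. The metric need only be bi-Lipschitz to a cone near each singular point, and the same proof applies to horns.
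\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the Positive Mass Theorem of Schoen--Yau \cite{SY} and Witten \cite{Witten}, a complete asymptotically flat (AF) manifold of nonnegative scalar curvature has nonnegative ADM mass, and only Euclidean space has mass zero. Witten's argument applies to spin manifolds of every dimension. For higher dimensional manifolds that are not spin, see the recent work \cite{BW}.

Much is known about which singularities of the metric the theorem can tolerate. Miao \cite{Miao02} treated corners along a hypersurface, and Li and Mantoulidis \cite{LiM} treated edges. Continuous metrics of Sobolev regularity were studied by Lee and LeFloch \cite{LL}, Shi and Tam \cite{ST}, and Jiang, Sheng and Zhang \cite{JSZ}. Recently Khuri, Wang and Wang \cite{KWW} used conformal blow-up and $\mu$-bubbles to treat $L^\infty$ metrics with small singular sets, with no spin assumption. In these works the underlying space is a smooth manifold.

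Dai, Sun and Wang \cite{DSW1} considered isolated conical singularities with arbitrary cross sections, at which the space need not be a topological manifold. Our purpose is to give a short proof of their theorem, in the following form. The definitions are in Section \ref{sec-conic}.

\begin{thm}\label{thm-main}
Let $(M^n,g)$, $n\geq 3$, be an AF spin manifold with finitely many isolated conical singularities, and suppose that $\Scal_g\geq 0$ on the regular part. Then $m(g)\geq 0$, with equality if and only if $M$ is isometric to $(\R^n,g_{\R^n})$.
\end{thm}

In \cite[Theorem 1.1]{DSW1} the metric is asymptotic to a cone together with two derivatives, and for $n=4k$ the rigidity statement requires simply connected cross sections. Neither condition is needed here.

The proof in \cite{DSW1} develops Fredholm theory for the Dirac operator in doubly weighted Sobolev spaces and expands harmonic spinors at the cone tip. It then uses Friedrich's eigenvalue estimate \cite{Friedrich}, B\"ar's results on Killing spinors \cite{Bar}, and the rigidity theorem of \cite{LL} or \cite{JSZ}. In a second paper \cite{DSW2}, the same authors removed both the spin assumption and the condition in dimension $4k$. There they follow the treatment of orbifolds by Ju and Viaclovsky \cite{JV}: they blow up the singular point by a harmonic function, again constructed in weighted spaces, and apply a positive mass theorem with boundary \cite{HM}. Their rigidity argument uses deformations of the metric, harmonic coordinates, Obata's theorem and \cite{JSZ}. The proof below uses none of these tools and quotes no other positive mass theorem.

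Our argument also applies to $r^b$-horns, which are modeled on $dr^2+r^{2b}g^N$.

\begin{thm}\label{thm-horn}
Let $(M^n,g)$, $n\geq3$, be an AF spin manifold with finitely many $r^b$-horn singularities, where $b\geq1$ may depend on the singular point. If $\Scal_g\geq0$ on the regular part and $b>1$ for at least one singular point, then $m(g)>0$.
\end{thm}

\begin{rmrk}
In \cite[Theorem 1.2]{DSW1}, the case of horns with $b>1$ is deduced from a theorem of Herzlich, assuming that the cross sections have positive Yamabe invariant. Theorem \ref{thm-horn} has no such hypothesis. In dimension three, Miao \cite{Miao23} obtained nonnegativity for $b>\frac23$ under a topological assumption. Some lower bound on $b$ is necessary, because the negative mass Schwarzschild metric has an $r^{2/3}$-horn \cite{BJ,ST}.
\end{rmrk}

We use Witten's formula, but apply it only to spinors that vanish near the singular points. To prove $m(g)\ge0$, it suffices to find such spinors $\psi$, equal to a fixed nonzero constant near infinity, with $\|D\psi\|_{L^2}$ arbitrarily small. By duality, they exist if the regular part has no nonzero $L^2$ harmonic spinor $\eta$. We prove this vanishing by estimating the gradient of $|\eta|^{(n-2)/n}$. With this exponent, H\"older's inequality asks only for cut-off functions whose gradients are bounded in $L^n$. That norm is scale invariant, so the obvious cut-off functions work both at a cone tip and at infinity.

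If the mass is zero, the approximate solutions converge to parallel spinors, and these give a parallel coframe. Near a singular point the coframe integrates to a map into $\R^n$. This map preserves the distance to the singular point, so it covers a punctured ball and is therefore a Euclidean chart.

Several of these ingredients come from earlier work. Degeratu and Stern \cite{DS} pointed out that Witten's argument would go through on an incomplete spin manifold if $L^2$ harmonic spinors vanished; in their codimension two setting the vanishing fails. A vanishing theorem for spaces with conical singularities goes back to Chou \cite{Chou}. For the refined Kato inequality see \cite{CGH}; the way we integrate it is that of Yau's $L^p$ Liouville theorem \cite{Yau}. The closest relative of our vanishing argument is Gro\ss e's proof \cite{Grosse} of the Hijazi inequality on complete manifolds of finite volume, which combines a cut-off estimate for a fractional power of $|\eta|$ with H\"older's inequality. The use of a Hardy inequality on the AF end is standard, see \cite{BC}. So is the idea of deducing rigidity from a full set of parallel spinors; see \cite{BZ} for a recent use on incomplete manifolds.

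Section \ref{sec-conic} contains the definitions, and Section \ref{sec-basic} recalls Witten's formula. We prove the vanishing theorem in Section \ref{sec-anal} and use it in Section \ref{sec-solv} to solve the Dirac equation approximately. Theorem \ref{thm-main} is proved in Section \ref{sec-proof}, and Theorem \ref{thm-horn} in Section \ref{sec-horn}.

\section{AF manifolds with conical singularities and their mass}\label{sec-conic}

\begin{defn}\label{defn-AF}
Let $(X^n,g)$ be a connected smooth Riemannian manifold, obtained from a compact manifold with boundary by attaching the following ends along its boundary components.
\begin{enumerate}[(i)]
\item One end $M_\infty\simeq\{x\in\R^n:\rho:=|x|\geq R_0\}$, with $R_0>0$, on which
\[
\partial^k(g_{ij}-\delta_{ij})=O(\rho^{-\tau-k}),\quad k=0,1,2,\quad\text{for some }\tau>\tfrac{n-2}{2}.
\]
\item Finitely many ends $(0,1]\times N$, each with its own closed connected cross section $(N,g^N)$, on which
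\begin{equation}\label{eqn-cone}
\Lambda^{-1}\g\leq g\leq\Lambda\g,\qquad \g=dr^2+r^2g^N,
\end{equation}
for some constant $\Lambda\geq 1$.
\end{enumerate}
The metric completion $(M,d)$ of $(X,g)$ is called an {\em AF manifold with isolated conical singularities}, and $X$ is its {\em regular part}. We call $M$ {\em spin} if $X$ is spin.
\end{defn}

On an end of type (ii), write $V_t=(0,t)\times N$ for $0<t\le1$. By \eqref{eqn-cone},
\begin{equation}\label{eqn-diam}
\text{any two points of $V_t$ are joined in $V_t$ by a path of length at most $Ct$.}
\end{equation}
Hence this end contributes exactly one point $o$ to $M$, and $d(\cdot,o)$ is comparable to $r$ on it. The space $M$ is a length space whose closed balls are compact.

\begin{defn}
The {\em mass} of $M$ is
\[
m(g)=\lim_{R\to\infty}\frac1{\omega_n}\int_{S_R}\sum_{i,j}(\partial_ig_{ij}-\partial_jg_{ii})\frac{x^j}{\rho}\,dA,
\]
where $S_R=\{\rho=R\}$, $dA$ is the Euclidean area element, and $\omega_n$ is the area of the unit sphere in $\R^n$.
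\end{defn}

When $\Scal_g\geq0$, the limit exists in $(-\infty,+\infty]$, as Lemma \ref{lem-Witten} will show. When $\Scal_g$ is integrable on $M_\infty$, the limit is finite and independent of the chart in (i) \cite[Theorem 4.2]{Bartnik}. In particular, Euclidean space has mass zero in every such chart.

\begin{rmrk}
The metrics of \cite{DSW1} satisfy $|g-\g|_{\g}=O(r^\alpha)$ with $\alpha>0$, so they satisfy \eqref{eqn-cone} after the conical neighborhood is shrunk and $r$ is rescaled. Connectedness is implicit in \cite{DSW1}. It is needed for rigidity, as $\R^n$ with two points identified shows. It is no restriction for the inequality: treat each component of a cross section as a separate end, and keep the component of $X$ that contains $M_\infty$.
\end{rmrk}

Until the end of Section \ref{sec-proof}, $M$ satisfies the hypotheses of Theorem \ref{thm-main}. Integrals and norms are taken over $X$ with respect to $g$, unless another domain is indicated.

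\section{Basic facts on spinors}\label{sec-basic}

The material in this section is classical \cite{Witten,PT,Bartnik,LM}. We include the boundary computation for completeness.

\subsection{The Lichnerowicz formula}
Let $S$ be the complex spinor bundle of $X$, let $\langle\cdot,\cdot\rangle$ be the real part of its Hermitian metric, and let $D=\sum_ie_i\cdot\nabla_{e_i}$ be the Dirac operator. Clifford multiplication by a vector $v$ is skew-adjoint and has square $-|v|^2$. We write $C_c^\infty(S)$ for the smooth spinors with compact support in $X$. These vanish near the singular points.

The Lichnerowicz formula $D^2=\nabla^*\nabla+\frac14\Scal_g$ gives, for every smooth spinor $\psi$,
\begin{equation}\label{eqn-Lich}
|\nabla\psi|^2+\tfrac14\Scal_g|\psi|^2-|D\psi|^2=\operatorname{div}W,
\end{equation}
where the vector field $W$ is defined by $g(W,v)=\langle\nabla_v\psi+v\cdot D\psi,\psi\rangle$.

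\subsection{Witten's formula}
On $M_\infty$ use the orthonormal frame $e_i=\sum_j(g^{-1/2})_{ij}\partial_j$. After reflecting a coordinate if necessary, it is positively oriented. Since $M_\infty$ is simply connected, the frame lifts to the spin structure and trivializes $S$ over $M_\infty$. Fix a smooth function $\beta$ that is supported in the interior of $M_\infty$ and equals $1$ for large $\rho$. For each spinor $s$ that is constant in this trivialization, set
\[
\mathcal A_s=\{\beta s+\xi:\ \xi\in C_c^\infty(S)\}.
\]

\begin{lem}\label{lem-Witten}
Let $|s|=1$ and $\psi\in\mathcal A_s$. Then $\nabla\psi$ and $D\psi$ are in $L^2$, and
\begin{equation}\label{eqn-Witten}
\frac{\omega_n}{4}\,m(g)=\|\nabla\psi\|_{L^2}^2+\frac14\int\Scal_g|\psi|^2-\|D\psi\|_{L^2}^2.
\end{equation}
\end{lem}

\begin{proof}
For large $\rho$ we have $\psi=s$ and
\[
g(\nabla_{e_i}e_k,e_l)=\tfrac12(\partial_kg_{il}-\partial_lg_{ik})+O(\rho^{-2\tau-1}).
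\]
Therefore
\[
\nabla_{e_i}s=\frac14\sum_{k,l}g(\nabla_{e_i}e_k,e_l)\,e_ke_l\cdot s
=\frac14\sum_{k\neq l}\partial_kg_{il}\,e_ke_l\cdot s+O(\rho^{-2\tau-1}).
\]
This is $O(\rho^{-\tau-1})$, which is square integrable because $2\tau+2>n$. Next,
\[
g(W,e_j)=\sum_{i\neq j}\langle e_je_i\cdot\nabla_{e_i}s,s\rangle
=\frac14\sum_{i\neq j}\sum_{k\neq l}\partial_kg_{il}\langle e_je_ie_ke_l\cdot s,s\rangle+O(\rho^{-2\tau-1}).
\]
The terms with four distinct indices cancel under the exchange of $i$ and $l$. Those with exactly three distinct indices vanish, since a product of two distinct $e$'s is skew-adjoint. The terms with $\{k,l\}=\{i,j\}$ remain, and they give
\[
g(W,e_j)=\frac14\sum_i(\partial_ig_{ij}-\partial_jg_{ii})+O(\rho^{-2\tau-1}).
\]
So the flux of $W$ through $S_R$ is one quarter of the integral in the definition of mass, up to an error $O(R^{n-2-2\tau})=o(1)$. Integrate \eqref{eqn-Lich} over $X\setminus\{\rho>R\}$. There is no other boundary term, because $\psi$ vanishes near the singular points. Now let $R\to\infty$; the scalar curvature term converges in $[0,+\infty]$ by monotone convergence.
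\end{proof}

\section{Analysis on the regular part}\label{sec-anal}

The following lemma is all that the proof of the inequality needs to know about the singular points.

\begin{lem}\label{lem-cutoff}
There are functions $\chi_j\in C_c^\infty(X)$ such that $\sup_j\|d\chi_j\|_{L^n}<\infty$ and, on each compact subset of $X$, $\chi_j=1$ for all large $j$.
\end{lem}

\begin{proof}
Fix a smooth function $\zeta$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For large $j$, let $\chi_j$ be $\zeta(jr)$ on each conical end, $1-\zeta(\rho/j)$ on $M_\infty$, and $1$ elsewhere. On a conical end, $|d\chi_j|\leq Cj$, and $d\chi_j$ is supported in a set of volume at most $Cj^{-n}$. On $M_\infty$ the corresponding bounds are $Cj^{-1}$ and $Cj^{n}$.
\end{proof}

\begin{prop}\label{prop-vanishing}
If $\eta$ is a smooth spinor on $X$ with $D\eta=0$ and $\eta\in L^2$, then $\eta=0$.
\end{prop}

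\begin{proof}
For $\epsilon>0$ let $u=(|\eta|^2+\epsilon)^{1/2}$. At a given point, choose an orthonormal frame in which $\nabla u=|du|\,e_1$. Then $u|du|=\langle\nabla_{e_1}\eta,\eta\rangle$, so $|du|\leq|\nabla_{e_1}\eta|$. The equation $D\eta=0$ gives
\[
|\nabla_{e_1}\eta|^2=\Big|\sum_{i\geq2}e_i\cdot\nabla_{e_i}\eta\Big|^2\leq(n-1)\sum_{i\geq2}|\nabla_{e_i}\eta|^2.
\]
Together these yield the refined Kato inequality $|\nabla\eta|^2\geq\frac n{n-1}|du|^2$. With $\Delta=\operatorname{div}\nabla$, formula \eqref{eqn-Lich} and $\Scal_g\geq0$ give
\[
u\Delta u+|du|^2=\tfrac12\Delta|\eta|^2\geq|\nabla\eta|^2\geq\tfrac n{n-1}|du|^2,
\]
that is, $u\Delta u\geq\frac1{n-1}|du|^2$.

Put $a=\frac{n-2}{n}$ and $w=u^a$. Then
\[
w\Delta w=a\,u^{2a-2}\Big(u\Delta u-\frac2n|du|^2\Big)
\geq\frac1a\Big(\frac1{n-1}-\frac2n\Big)|dw|^2=-\frac{|dw|^2}{n-1}.
\]
Multiply by $\chi_j^2$ and integrate by parts. Since $\frac1{n-1}\leq\frac12$, we get
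\[
\frac12\int\chi_j^2|dw|^2\leq2\int|\chi_j\,dw|\,|w\,d\chi_j|,
\]
and hence $\int\chi_j^2|dw|^2\leq16\int w^2|d\chi_j|^2$. Let $\epsilon\to0$, using Fatou's lemma on the left and dominated convergence on the right. As $a+\frac2n=1$, H\"older's inequality gives
\begin{equation}\label{eqn-key}
\int_{\{\eta\neq0\}}\chi_j^2\,\big|d|\eta|^a\big|^2
\leq16\int|\eta|^{2a}|d\chi_j|^2
\leq16\,\|d\chi_j\|_{L^n}^2\Big(\int_{\{d\chi_j\neq0\}}|\eta|^2\Big)^a.
\end{equation}
The right side tends to $0$ as $j\to\infty$, by Lemma \ref{lem-cutoff} and because $\eta\in L^2$. Thus $d|\eta|^2=0$ wherever $\eta\neq0$. The same holds at the zeros of $\eta$, which are minima of $|\eta|^2$. So $|\eta|$ is constant, and the constant is zero because $X$ has infinite volume.
\end{proof}

\section{Solving the Dirac equation approximately}\label{sec-solv}

\begin{lem}\label{lem-approx}
For every constant spinor $s$ with $|s|=1$, there are $\psi_j\in\mathcal A_s$ with $\|D\psi_j\|_{L^2}\to0$.
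\end{lem}

\begin{proof}
An $L^2$ spinor orthogonal to $D(C_c^\infty(S))$ is a weak solution of the Dirac equation on $X$. It is smooth by interior elliptic regularity, so it vanishes by Proposition \ref{prop-vanishing}. Hence $D(C_c^\infty(S))$ is dense in $L^2$. Since $D(\beta s)\in L^2$, we may choose $\xi_j\in C_c^\infty(S)$ with $D\xi_j\to-D(\beta s)$ in $L^2$. Set $\psi_j=\beta s+\xi_j$.
\end{proof}

The next lemma is needed only for rigidity.

\begin{lem}\label{lem-parallel}
If $\psi_j\in\mathcal A_s$ and $\|\nabla\psi_j\|_{L^2}\to0$, then there is a parallel spinor $\varphi_s$ on $X$ with $(\varphi_s-s)/\rho\in L^2(M_\infty)$.
\end{lem}

\begin{proof}
Let $\xi\in C_c^\infty(S)$ and $f=|\xi|$. Then $f$ is Lipschitz and $|df|\leq|\nabla\xi|$. Along each ray of $M_\infty$, integration by parts gives
\[
(n-2)\int_{R_0}^\infty f^2\rho^{n-3}\,d\rho\leq2\int_{R_0}^\infty f\,|\partial_\rho f|\,\rho^{n-2}\,d\rho,
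\]
since the boundary term at $R_0$ is nonpositive. Integrating over the rays and using the Cauchy--Schwarz inequality, we obtain the Hardy inequality
\begin{equation}\label{eqn-Hardy}
\|\xi/\rho\|_{L^2(M_\infty)}\leq C\|\nabla\xi\|_{L^2}.
\end{equation}
Fix a small ball $B_0\subset M_\infty$. If $\Omega\supset B_0$ is a connected, relatively compact, smooth domain in $X$, then the Poincar\'e inequality and \eqref{eqn-Hardy} give
\begin{equation}\label{eqn-Poincare}
\|\xi\|_{L^2(\Omega)}\leq C_\Omega\big(\|df\|_{L^2(\Omega)}+\|f\|_{L^2(B_0)}\big)\leq C'_\Omega\|\nabla\xi\|_{L^2}.
\end{equation}

Apply both estimates to $\xi=\psi_j-\psi_k$. By \eqref{eqn-Poincare}, $\psi_j$ converges in $W^{1,2}_{\rm loc}(X)$ to a spinor $\varphi_s$ with $\nabla\varphi_s=0$, which is smooth by elliptic regularity. By \eqref{eqn-Hardy}, $(\psi_j-s)/\rho$ converges in $L^2(M_\infty)$, and its limit is $(\varphi_s-s)/\rho$.
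\end{proof}

\section{Proof of the positive mass theorem with conical singularities}\label{sec-proof}

We first show that a parallel coframe forces the singularities to be removable.

\begin{lem}\label{lem-flat}
If $X$ has a parallel orthonormal coframe $\theta^1,\dots,\theta^n$, then $M$ is isometric to $(\R^n,g_{\R^n})$.
\end{lem}

\begin{proof}
Fix a singular point $o$. The forms $\theta^i$ are closed and have unit length. Every loop in $V_1$ is freely homotopic to loops in the slices $\{t\}\times N$, with lengths $O(t)$ as $t\to0$. So all periods of $\theta^i$ on $V_1$ vanish, and there is a map $F:V_1\to\R^n$ with $dF^i=\theta^i$. It is a local isometry. By \eqref{eqn-diam}, $F$ extends continuously to $o$, and we normalize it by $F(o)=0$.

Choose $\delta>0$ so that the ball $B=B_\delta(o)$ lies in $V_1\cup\{o\}$, and let $x\in B\setminus\{o\}$. Since closed balls are compact, there is a shortest path from $x$ to $o$. It stays in $B$ and meets $o$ only at its endpoint, so before that it is a geodesic of $g$. Therefore $F$ maps it to a straight segment of the same length ending at $0$, and
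\begin{equation}\label{eqn-distance}
|F(x)|=d(x,o).
\end{equation}
By \eqref{eqn-distance}, the local isometry
\[
F:B\setminus\{o\}\longrightarrow\{y\in\R^n:0<|y|<\delta\}
\]
is proper, hence a covering map. Its domain is connected, because the shortest paths above lead every point into a connected set $V_t\subset B$. Its target is simply connected, because $n\geq3$. So it is a diffeomorphism, and $F|_B$ is a chart about $o$ in which $g$ is Euclidean and $\theta^i=dy^i$.

With these charts, $M$ is a smooth complete Riemannian manifold with a parallel coframe. It is thus flat with trivial holonomy, so it is the quotient of $\R^n$ by a discrete group of translations, say of rank $k$. Its balls of radius $R$ then have volume $O(R^{n-k})$. On the other hand, the end $M_\infty$ forces this volume to be at least $cR^n$ for large $R$, with $c>0$. Hence $k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
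Let $s$ be a constant spinor with $|s|=1$, and take $\psi_j\in\mathcal A_s$ from Lemma \ref{lem-approx}. By \eqref{eqn-Witten} and $\Scal_g\geq0$,
\begin{equation}\label{eqn-final}
\|\nabla\psi_j\|_{L^2}^2\leq\frac{\omega_n}{4}\,m(g)+\|D\psi_j\|_{L^2}^2.
\end{equation}
Letting $j\to\infty$ gives $m(g)\geq0$.

Suppose that $m(g)=0$. Then $\|\nabla\psi_j\|_{L^2}\to0$ by \eqref{eqn-final}, and Lemma \ref{lem-parallel} provides a parallel spinor $\varphi_s$. Let $s$ run through a unitary basis of the constant spinors. The resulting $\varphi_s$ are linearly independent: if $\sum c_s\varphi_s=0$, then $(\sum c_ss)/\rho\in L^2(M_\infty)$, and since $1/\rho\notin L^2(M_\infty)$, all $c_s$ vanish. Being parallel, the $\varphi_s$ form a basis of every fiber of $S$.

Consequently, parallel transport $P$ around any loop in $X$ is the identity on spinors. For every tangent vector $v$ and spinor $\sigma$ at the base point,
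\[
v\cdot\sigma=P(v\cdot\sigma)=Pv\cdot P\sigma=Pv\cdot\sigma,
\]
so $Pv=v$. Thus $X$ has trivial holonomy and admits a parallel orthonormal coframe. By Lemma \ref{lem-flat}, $M$ is isometric to $\R^n$. Conversely, Euclidean space has mass zero, as recalled in Section \ref{sec-conic}.
\end{proof}

\begin{rmrk}
The extra hypothesis in \cite{DSW1} for $n=4k$ serves to exclude the cross section $\R P^{n-1}$. That case never arises above, because the cone $\R^n/\{\pm1\}$ has nontrivial holonomy.
\end{rmrk}

\begin{rmrk}
The proof also covers finitely many AF ends. In Lemma \ref{lem-cutoff}, cut off on every AF end, and elsewhere let $M_\infty$ denote any one of them. The mass of each end is then nonnegative, and if one of these masses is zero, $M$ is isometric to $\R^n$.
\end{rmrk}

\section{The case of horn singularities}\label{sec-horn}

An {\em $r^b$-horn singularity} is defined as in Definition \ref{defn-AF}, with the model metric in \eqref{eqn-cone} replaced by $\g_b=dr^2+r^{2b}g^N$. This includes the horns considered in \cite[Section 7]{DSW1}.

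\begin{proof}[Proof of Theorem \ref{thm-horn}]
The conical form of the metric was used only to bound lengths and volumes near the singular points. Since $r^b\leq r$ for $b\geq1$ and $r\leq1$, the bound \eqref{eqn-diam} and the $O(t)$ bound for loops in Lemma \ref{lem-flat} remain valid, and $d(\cdot,o)$ is still comparable to $r$. Moreover, the volume of $V_t$ is comparable to $t^{1+b(n-1)}\leq t^n$, so Lemma \ref{lem-cutoff} holds with the same proof. The proof of Theorem \ref{thm-main} therefore applies without change. It shows that $m(g)\geq0$, and that $M$ is isometric to $\R^n$ if $m(g)=0$.

In the latter case, the volume of $B_t(o)$ is a constant multiple of $t^n$ at each singular point $o$. As $t\to0$ this volume is also comparable to $t^{1+b(n-1)}$, so $b=1$ at every singular point. This contradicts the hypothesis, and hence $m(g)>0$.
\end{proof}

\end{document}
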